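\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}

\newcommand{\Ope}{\mathbf{Ope}}
\newcommand{\pOpe}{\mathbf{pOpe}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\pt}{\mathrm{pt}}

\title{\bf\Large Opetopes with Contractions form a Strict Test Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the category of all opetopes with contractions is a strict test category, and that so is its full subcategory of positive opetopes. Zawadowski had shown that the latter is a test category.

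A contraction is an $\omega$-functor sending each generator to a generator or to an iterated identity on a generator. The theorem follows from a stronger one: a degeneracy of opetopes remains a weak equivalence after any base change. We deduce that opetopes with face maps alone form a weak test category, and that opetopes with all $\omega$-functors form a strict test category.
\end{abstract}

\tableofcontents

\section{Introduction}

Presheaves on a test category, in the sense of Grothendieck \cite{Gr}, model homotopy types. A test category is \emph{strict} if the cartesian product of presheaves also represents the product of homotopy types. The simplex category and Joyal's category $\Theta$ are strict test categories \cite{Mlt,CM}. The classical cubical category and the dendroidal category are test categories that are not strict \cite{Cis,ACM}.

Opetopes \cite{BD} are the shapes of the generators of many-to-one polygraphs \cite{HMZ,HT}. An opetope is \emph{positive} if none of its generators has an identity as its domain. There are three natural classes of morphisms between the $\omega$-categories generated by opetopes: \emph{face maps}, which send generators to generators; \emph{contractions}, which may also send a generator to an iterated identity on a generator; and arbitrary $\omega$-functors. They give categories
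\[ \Ope\subset\Ope_\iota\subset\Ope_\omega, \]
with full subcategories $\pOpe\subset\pOpe_\iota\subset\pOpe_\omega$ of positive opetopes. A contraction is a \emph{degeneracy} if it sends the top generator to the top generator or to an iterated identity on it.

Zawadowski \cite{Z1} proved that $\pOpe_\iota$ is a test category, by showing that the product of a positive opetope with the arrow is aspherical. This leaves the questions whether the test category is strict and whether positivity is needed. To our knowledge both were open. We answer both, and determine the status of all six categories.

\begin{main}
\begin{enumerate}
\item $\Ope_\iota$ and $\pOpe_\iota$ are strict test categories. More precisely, in either category, the presheaf $R\times_BQ$ is aspherical for every degeneracy $Q\to B$ and every contraction $R\to B$.
\item $\Ope$ and $\pOpe$ are weak test categories, but not test categories.
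\item $\Ope_\omega$ and $\pOpe_\omega$ are strict test categories.
\end{enumerate}
\end{main}

The idea of indexing cells by flags, and of arranging the flags in a line by means of pencils, is taken from \cite{Z1}, where flags are credited to Palm \cite{Palm}. When $Q\to B$ is the map from the arrow to the point and $R$ is positive, the path in Proposition \ref{prop-path} is Zawadowski's sequence of flags and punctured flags. Our description of degeneracies by sets of nodes extends, in the form needed here, his duality for positive opetopes \cite{Z2}. The proofs below do not depend on those two papers. Chanavat and Hadzihasanovic \cite{CH} have constructed a strict test category of atoms, whose objects include the positive opetopes among many other shapes. Strictness does not pass to subcategories, so their theorem does not decide our questions.

In Section \ref{sec-prel} we recall test categories, outline the proof, and describe opetopes and contractions by trees. Section \ref{sec-deg} classifies degeneracies. Section \ref{sec-pullback} computes the pullback of a degeneracy that collapses a single face, and shows that all degeneracies are aspherical. The three parts of the Main Theorem are proved in Section \ref{sec-test}.

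\section{Preliminaries}\label{sec-prel}

\subsection{Test categories}

Let $\cA$ be a small category. We identify its objects with representable presheaves and write $\int X$ for the category of elements of a presheaf $X$. A morphism $X\to Y$ is a \emph{weak equivalence} if $\int X\to\int Y$ induces a weak homotopy equivalence of nerves. A presheaf $X$ is \emph{aspherical} if the nerve of $\int X$ is weakly contractible. The category $\cA$ is \emph{totally aspherical} if the terminal presheaf and all products of two representables are aspherical. A \emph{strict test category} is a totally aspherical test category. We use the following facts from \cite[\S\S1.2--1.6]{Mlt}; see also \cite[\S1]{ACM}.

\begin{enumerate}
\item[(T1)] The nerve of $\int X$ preserves colimits and monomorphisms as a functor of $X$. So pushouts along monomorphisms are homotopy pushouts.
\item[(T2)] A morphism $X\to Y$ is called \emph{aspherical} if $a\times_YX$ is aspherical for every representable $a\to Y$. Aspherical morphisms are weak equivalences, and are stable under pullback and composition.
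\item[(T3)] If $\cA$ is totally aspherical, then $\int(X\times Y)\to\int X\times\int Y$ is a weak equivalence for all $X,Y$. If moreover some aspherical presheaf has two disjoint global sections, then $\cA$ is a strict test category.
\item[(T4)] $\cA$ is a weak test category iff the presheaf $a\mapsto\Cat(\cA/a,C)$ is aspherical for every small category $C$ with a terminal object. All slices of a test category are weak test categories.
\item[(T5)] A functor $U:\cA\to\cB$ is called \emph{aspherical} if $U^*b$ is aspherical for every object $b$ of $\cB$. In that case a presheaf $X$ on $\cB$ is aspherical iff $U^*X$ is.
\end{enumerate}

\subsection{Sketch of the proof}

The point $\pt$ is terminal in $\Ope_\iota$, and $R\times Q$ is a pullback of the degeneracy $Q\to\pt$. So it suffices to show that degeneracies are aspherical morphisms. By composition and cancellation, we reduce to an \emph{elementary} degeneracy $Q\to B$, which collapses just one face.

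For an elementary degeneracy and any $R\to B$ with $\dim R=n$, we list the nondegenerate cells of $R\times_BQ$ that lie over the top face of $R$. They have dimensions $n$ and $n+1$, and they are the vertices and the arcs of a path. We obtain this path from a simple one by repeated subdivision. The pullback can then be collapsed along the path, and an induction on $n$ finishes the argument.

\subsection{Trees}

All $\omega$-categories are strict, and we identify a cell with its iterated identities. A polygraph $X$ freely generates an $\omega$-category $X^*$. Its generators are called \emph{faces}. A $j$-cell of $X^*$ contains a well-defined multiset of $j$-faces, and is an identity iff this multiset is empty. All our polygraphs are \emph{many-to-one}: the codomain $\gamma r$ of a $j$-face $r$, $j\ge1$, is a $(j-1)$-face. The domain of $r$ is written $\delta r$.

Trees are finite and rooted, with the root at the bottom. A node has one output edge and any number, possibly zero, of input edges. Every edge has an upper end $\uparrow$ and a lower end $\downarrow$, each either attached to a node or free. The leaves are the edges with a free upper end. The word ``above'' allows equality.

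A \emph{$0$-tree} in $X$ is a $0$-face, regarded as a single node. For $j\geq1$, a \emph{$j$-tree} has nodes labelled by $j$-faces and edges labelled by $(j-1)$-faces. A node labelled $r$ has output labelled $\gamma r$, and its input edges come with a label-preserving bijection to the nodes of the $(j-1)$-tree $\delta r$. We call the latter the \emph{inputs} of $r$. This recursive definition makes sense by the following theorem.

\begin{theorem}[{\cite[\S6]{HMZ}}, see also \cite{HT}]\label{thm-trees}
For $j\ge1$, the $j$-cells of $X^*$ whose codomain is a $(j-1)$-face correspond bijectively to $j$-trees. The root is the codomain, trees without nodes are identities, and corollas are $j$-faces. The domain $\bd D$ of a $j$-tree $D$ is a $(j-1)$-tree whose nodes are the leaves of $D$.

Grafting the corolla of $r$ on a leaf $\ell$ amounts to composing $D$ with the cell obtained by putting $r$ in place of $\ell$ in an expression for $\bd D$. Its effect on $\bd D$ is to substitute the tree $\delta r$ for the node $\ell$.
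\end{theorem}

An \emph{incidence} $r\rhd y$ is an edge of the corolla of $r$, with label $y$. It is either an input incidence or the output incidence. These are distinguished even when they have the same label.

Two successive incidences $r\rhd y\rhd z$ determine an edge $\ed(r\rhd y\rhd z)$ of $\delta r$ and one of its ends. If $r\rhd y$ is an input incidence, this is the end attached to the node $y$ as $y\rhd z$ prescribes. If it is the output incidence, this is the free end of the leaf or root of $\delta r$ that corresponds to $y\rhd z$. Each end of each edge of $\delta r$ arises exactly once.

Let $D$ be a $(j+1)$-tree, $j\geq1$. We define a graph $G(D)$, whose edges we call \emph{arcs}; they may have free ends.
\begin{itemize}
\item A vertex is a pair $(w,e)$, with $w$ a node of $D$ and $e$ an edge of $\delta w$.
\item An arc is an edge $y$ of $D$ together with an incidence $y\rhd z$. Its two ends are named after the ends of $y$.
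\item If an end of $y$ is attached to a node $w$, the corresponding end of the arc is attached to $(w,\ed(w\rhd y\rhd z))$. Otherwise it is free.
\end{itemize}
The free ends of $G(D)$ correspond to the ends of the edges of $\bd D$, as follows. If $y$ is a leaf, then $y$ is a node of $\bd D$, and the upper end of the arc $y\rhd z$ corresponds to the end of $z$ attached to that node. If $y$ is the root, the lower end of the arc corresponds to the free end of a leaf of $\bd D$ for an input incidence, and of the root of $\bd D$ for the output incidence.

An \emph{open path} is a finite path that begins and ends with an arc having a free end.

\begin{lemma}\label{lem-strand}
$G(D)$ is a disjoint union of open paths, one for each edge $x$ of $\bd D$. This path, the \emph{strand} of $x$, runs from the upper to the lower end of $x$. It crosses each of its vertices $(w,e)$ from the upper to the lower end of $e$.
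\end{lemma}

\begin{proof}
If $D$ has no nodes, $\bd D$ is a corolla and each strand is one arc. Now graft $r$ on a leaf $\ell$. Each inner edge of $\delta r$ gives a new strand, with one vertex. If $\delta r$ has nodes, its leaves and root prolong the strands that ended at $\ell$. If it has none, its only edge joins the strands of the input and the output of $\ell$, which are different edges of $\bd D$. This is exactly what substituting $\delta r$ for $\ell$ does to the edges of $\bd D$.
\end{proof}

\subsection{Opetopes}

Many-to-one polygraphs, with maps sending $j$-faces to $j$-faces, are equivalent to presheaves on the category $\Ope$, called \emph{opetopic sets}. This category has no nontrivial endomorphisms \cite{HMZ,HT}. We regard opetopes as representable polygraphs, and keep one in each isomorphism class.

For an $n$-face $r$, let $T_{n+1}(r)$ be the tree with no nodes and one edge $r$, and put $T_{j-1}(r)=\bd T_j(r)$. The next statement is the description of opetopes by zoom complexes \cite{KJBM}, in our notation.

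\begin{proposition}\label{prop-opetope}
A polygraph $R$ is an $n$-dimensional opetope iff it has an $n$-face $m_R$, has no faces of higher dimension, and
\begin{quote}
$(*)$ for $1\le j\le n+1$, each $(j-1)$-face labels exactly one edge of $T_j(m_R)$.
\end{quote}
\end{proposition}

\begin{proof}
Given a face $r$ of a polygraph $X$, we build $R\to X$ satisfying $(*)$ with $m_R\mapsto r$. Take the edges of $T_{j+1}(r)$ as $j$-faces. Go through the nodes $v$ of $T_{j+1}(r)$ from the leaves down. Relabel the nodes of $\delta v$ by the input edges of $v$, and each edge of $\delta v$ by the edge of $T_j(r)$ on whose strand it lies. By Lemma \ref{lem-strand} this is a tree in the part already built. Adjoin a parallel face $\gamma v$ and the face $v$. Then $T_j(m_R)$ is $T_j(r)$ labelled tautologically.

Under $(*)$, a map out of $R$ is determined by the image of $m_R$. Hence, if $X$ is representable with top face $r$, the map $X\to R$ classifying $m_R$ is inverse to $R\to X$. Conversely, if $X$ satisfies $(*)$, the map to $X$ from the representable classifying $m_X$ is bijective on faces.
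\end{proof}

For an opetope $R$ we write $T_j$ or $T_j(R)$ for $T_j(m_R)$, and identify $j$-faces with edges of $T_{j+1}$. The leaves of $T_{j+1}$, which are the nodes of $T_j$, are called the \emph{nodes of $R$} of dimension $j$. There is one node of dimension $0$. Every face is either a node or the codomain of a unique node, and not both.

\emph{The list of nodes.} We list the nodes by increasing dimension, and within $T_j$ so that each node precedes those below it. Then $R$ is built from its $0$-node by adjoining, for each further node $v$ in turn, the two faces $\gamma v$ and $v$. The tree $\delta v$ lies in the part already built. An $\omega$-functor $f$ defined on that part is extended by choosing any cell $f(v)$ with domain $f(\delta v)$. Inductions ``along the list'' refer to this construction.

\begin{lemma}\label{lem-distinct}
For any $j$-tree in an opetope, $j\ge1$, the labels of the leaves are pairwise incomparable edges of $T_j$ lying above the label of the root. In particular, they are distinct, and so are the inputs of any face.
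\end{lemma}

\begin{proof}
The property is preserved by grafting, and it holds for the corolla of a node. The corolla of $\gamma w$, for a node $w$, has the same root and leaves as $\delta w$. The nodes of $\delta w$ lie strictly above $\gamma w$ in $T_{j+1}$, so we conclude by induction.
\end{proof}

A \emph{corner of level $j\ge1$} of $R$ is a vertex $(w,e)$ of $G(T_{j+1})$. It lies \emph{over} the label of $e$, a $(j-1)$-face. We also admit one formal \emph{top corner}, of level $\dim R+1$, over $m_R$. The \emph{pencil} of a $(j-1)$-face $x\ne m_R$ is its strand in $G(T_{j+1})$. By $(*)$, it is an open path consisting of all incidences $y\rhd x$ and all corners over $x$.

\subsection{Contractions}

A \emph{contraction} $h:X\to Y$ is an $\omega$-functor $X^*\to Y^*$ sending every face to a face, possibly of smaller dimension. A face $r$ \emph{survives} if $\dim h(r)=\dim r$, and is \emph{collapsed} otherwise. Face maps are the contractions that collapse nothing. For positive opetopes this gives the category $\pOpe_\iota$ of \cite[\S2]{Z1}; the underlying combinatorial structures are treated in \cite{Z3}.

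\begin{lemma}\label{lem-reduce}
Let $h:X\to Y$ be a contraction.
\begin{enumerate}
\item Let $\dim r\ge1$. If $r$ survives, so does $\gamma r$. If $r$ is collapsed, then $h(r)=h(\gamma r)=h(\delta r)$, and $r$ has exactly one surviving input if $\gamma r$ survives, and none otherwise. Consequently, in a tree, everything above a collapsed edge is collapsed.
\item Let $Y$ be an opetope and $D$ a tree in $X$ with surviving root. Then $h(D)$ is obtained as follows. Prune the collapsed edges, with everything above them. \emph{Erase} the remaining collapsed nodes, each of which now has one input, merging its two edges. Apply $h$ to the labels.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, take the domain and the codomain of $h(r)$, and count the faces of dimension $\dim r-1$ that they contain.

For 2, use induction, writing $D$ as $D'$ with $r$ grafted on a leaf $\ell$. If $r$ is collapsed, the cell composed with $D'$ in Theorem \ref{thm-trees} is sent to an identity. So $h(D)=h(D')$, and by 1 the recipe gives the same result for $D$ and $D'$. If $r$ survives, so does $\ell$, and $h(D)$ is $h(D')$ with $h(r)$ grafted on a leaf labelled $h(\ell)$. By Lemma \ref{lem-distinct} there is only one such leaf.
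\end{proof}

We say that an erased node is \emph{erased on} the resulting edge of $h(D)$. A contraction of opetopes $h:S\to R$ is a degeneracy if $h(m_S)=m_R$. Then $h(T_j(S))=T_j(R)$ for $j\le\dim R+1$, so the surviving nodes of $S$ correspond bijectively to the nodes of $R$.

\section{Degeneracies}\label{sec-deg}

\subsection{Quotients}

Let $M$ be a set of nodes of an opetope $S$, containing the $0$-node. We define the \emph{$M$-live} faces along the list. A node is live iff it belongs to $M$. The codomain of a node $v$ is live iff $v\in M$ or $v$ has a live input. The set $M$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] every node with at least two live inputs belongs to $M$;
\item[(b)] if $v\in M$ has dimension at least $2$ and no live input, then $\gamma\gamma v$ is live.
\end{enumerate}
For a contraction $h$ out of $S$, let $M(h)$ be the set of surviving nodes. By Lemma \ref{lem-reduce}.1, the $M(h)$-live faces are the surviving ones, and $M(h)$ is admissible.

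\begin{proposition}\label{prop-quotient}
For an admissible $M$ there is a degeneracy $q:S\to S/M$ with $M(q)=M$. Every contraction $h$ out of $S$ with $M(h)\subseteq M$ factors uniquely as $h'q$. If $M(h)=M$, then $h'$ is a face map.
\end{proposition}

\begin{proof}
We construct $S/M$ and $q$ along the list, so that the surviving faces are the live ones. Let $v$ be the next node, of dimension $j$.

Suppose $v\in M$. If $j\geq2$, the root $\gamma\gamma v$ of $\delta v$ survives, by (b) or by Lemma \ref{lem-reduce}.1. So $q(\delta v)$ is a $(j-1)$-tree. Adjoin a parallel face $\bar t$ and a face $\bar v:q(\delta v)\to\bar t$, and put $q(v)=\bar v$.

Suppose $v\notin M$. Put $q(v)=q(\gamma v)=q(\delta v)$. This is a face. Indeed, if $v$ has no live input, it equals $q(\gamma\gamma v)$. Otherwise, by (a), it is a tree with one node, that is, a corolla.

Put $\bar m=q(m_S)$. Its $j$-dimensional domain contains exactly the $j$-faces $\bar v$, $v\in M$, once each. So $\dim\bar m$ is the largest dimension occurring in $M$. The edges of $T_j(\bar m)$ are its leaves, which are the nodes of $T_{j-1}(\bar m)$, and the outputs of its nodes. Their labels are the $(j-1)$-faces $\bar v$ and $\bar t$, once each. Thus $S/M$ is an opetope.

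Given $h$, we must put $h'(\bar v)=h(v)$ for $v\in M$. This gives $h=h'q$ by induction along the list, since $h(v)=h(\gamma v)=h(\delta v)$ for $v\notin M$. If $M(h)=M$, then $h'$ collapses no node, hence no face.
\end{proof}

\begin{corollary}
A degeneracy is determined by its set of surviving nodes, and is an epimorphism of $\Ope_\iota$. Every contraction of opetopes factors uniquely as a degeneracy followed by a face map. \qed
\end{corollary}

\subsection{Free presheaves}

Let $\kappa:\Ope\to\Ope_\iota$ be the inclusion. By unique factorization, the left Kan extension of an opetopic set $Y$ is
\[ \kappa_!Y(S)=\coprod_{q:S\to S'\text{ degeneracy}}Y(S'). \]
We call such presheaves \emph{free}, and the cells of $Y$ \emph{nondegenerate}. Thus a presheaf is free iff it has a class of cells, stable under face maps, such that each cell is uniquely $yq$ with $y$ in the class and $q$ a degeneracy. We say that $yq$ collapses the faces that $q$ collapses. The functor $\kappa_!$ preserves colimits, monomorphisms and representables.

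\begin{lemma}\label{lem-free}
\begin{enumerate}
\item $\int Y\to\int\kappa_!Y$ is a weak equivalence.
\item The product of two free presheaves is free. A pair of $S$-cells is nondegenerate iff every face of $S$ collapsed by both has at least two inputs. It suffices to require this of the nodes.
\item A pullback $R\times_BQ$ of representables is free, with the same criterion.
\item The same holds for $\pOpe\to\pOpe_\iota$. For positive $R,B,Q$, the pullback has the same nondegenerate cells over $\pOpe_\iota$ as over $\Ope_\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad 1. By unique factorization, $yq\mapsto y$ is a left adjoint.

Ad 2. Assume the condition for nodes, and let $\gamma w$ be collapsed by both cells, with $w$ a node. Then $w$ and all its inputs are collapsed by both. So $\delta w$ has a node and, by induction, all its nodes have at least two inputs. Hence $\gamma w$ has at least two inputs. The condition therefore holds for all faces, and is stable under face maps.

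Given a pair $(yq,y'q')$, start from $M(q)\cup M(q')$ and add, along the list, every node with at least two live inputs. The resulting set $M$ satisfies (a). It satisfies (b), because a node of $M$ with no live input lies in $M(q)$ or $M(q')$. The pair factors through $S\to S/M$, and the resulting pair satisfies the condition.

Suppose the pair also factors through a degeneracy $p$, with a resulting pair that satisfies the condition. Then $M(p)\supseteq M$. If $v$ were the first node of $M(p)\setminus M$, the node $p(v)$ would have two inputs. So $v$ would have two $M(p)$-live inputs, which would be $M$-live, a contradiction. Thus $M(p)=M$, and the factorization is unique.

Ad 3. Since degeneracies are epimorphisms, a cell of $R\times Q$ lies in $R\times_BQ$ iff its nondegenerate part does.

Ad 4. Faces of positive opetopes are positive. A face of positive dimension with no inputs is collapsed by every contraction to a positive opetope. So the nondegenerate pairs in question have positive shape, and the proofs above apply.
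\end{proof}

Let $S$ be an opetope of dimension $n$. Its \emph{boundary} $\partial S$ is obtained by removing $m_S$. For an $(n-1)$-face $y$, the \emph{horn} $\Lambda_yS$ is obtained by removing $y$ as well. We use the same notation for their images under $\kappa_!$. Adjoining a nondegenerate cell whose proper faces are already present is a pushout along $\partial S\to S$. Adjoining it together with a new cell that occurs exactly once among its faces of codimension one is a pushout along $\Lambda_yS\to S$.

\begin{lemma}\label{lem-horn}
Horns are aspherical.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. By (T1), it suffices to build the horn from a point by pushouts along horn inclusions of smaller dimension. For $y=\gamma m_S$, the list of nodes does this.

Let $y$ be a node of $T_{n-1}$. First adjoin the nodes of dimension at most $n-2$ with their codomains. The missing $(n-2)$-faces are then the root and the inner edges of $T_{n-1}$. Adjoin $\gamma m_S$ together with the root. Finally adjoin each node $v\neq y$ of $T_{n-1}$, in order of decreasing distance from $y$, together with the edge at $v$ that leads towards $y$.
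\end{proof}

\subsection{Elementary degeneracies}

A degeneracy $\pi:Q\to B$ is \emph{elementary} if it collapses exactly one face $u$. By Lemma \ref{lem-reduce}.1, $u$ is not the codomain of any face, so it is a node, and it has exactly one input. We write $u:x^-\to x^+$, $x=\pi(u)$ and $k=\dim u$. Applying Lemma \ref{lem-reduce}.2 to the trees $T_j$, we see that $\pi$ is bijective on faces, except that $x^-,u,x^+$ all go to $x$.

If $u=m_Q$, the \emph{corner of $\pi$} is the top corner of $B$. Otherwise $u$ is an input of a unique node of $Q$. Let $w$ be the image of that node, and $e$ the edge of $\delta w$ on which $u$ is erased. The corner of $\pi$ is then $(w,e)$. In both cases it has level $k$ and lies over $x$.

\begin{proposition}\label{prop-insert}
Every corner of $B$ is the corner of exactly one elementary degeneracy $Q\to B$.
\end{proposition}

\begin{proof}
For the top corner, $Q$ must be obtained by adjoining $x^+$ and $u$ to $B$ with $\delta u=m_B$. This is an opetope.

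Let $(w,e)$ be a corner of level $k$ over $x$. In the pencil of $x$, give the sign $-$ to all arcs and corners before $(w,e)$, and the sign $+$ to all those after it.

\emph{Uniqueness.} Name the faces of $Q$ other than $x^\pm,u$ after their images. The tree $T_k(Q)$ is $T_k(B)$ with $u$ inserted on the edge $x$. By Lemma \ref{lem-reduce}.2, the domain of any other node $v$ is the same as in $B$, with the following changes.
\begin{enumerate}
\item If $v$ is the node of $T_k(B)$ directly below $x$, its input $x$ becomes $x^+$.
\item If $\dim v=k+1$, the edge $e$ of $\delta w$ is subdivided by $u$. Every other edge labelled $x$ receives the label $x^-$ or $x^+$.
\item If $\dim v=k+2$, a leaf labelled $u$ is added to every node of $\delta v$ that has $u$ among its inputs.
\end{enumerate}
In 2, an arc of the pencil and an adjacent corner other than $(w,e)$ receive the same label. The arcs just before and just after $(w,e)$ receive $x^-$ and $x^+$. Since the pencil is a path, the labels are given by the signs. So $Q$ is determined.

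\emph{Existence.} Adjoin the nodes by these rules along the list, with $u$ immediately after $x^-$. Rule 1 makes sense because $x^-$ and $x^+$ are parallel.

For rule 2, we show by induction that each incidence $y\rhd x$ becomes $y\rhd x^\pm$ according to its sign. If $y$ is a node, the incidence is the first or the last arc of the pencil, and the claim holds by the definition of $T_k(Q)$. If the claim holds for the inputs of a node $v$, then rule 2 gives a correctly labelled tree, since adjacent arcs and corners have the same sign. For the same reason the claim then holds for $\gamma v$.

The $(k+1)$-faces have the same inputs as in $B$, apart from $u$, so rule 3 gives trees. Faces of higher dimension have the same inputs as in $B$, so the remaining domains can be copied. By Lemma \ref{lem-reduce}.2, the evident map $\pi$ is a contraction. It collapses only $u$.

Let $m$ be the last node. Then $\pi(T_j(m))=T_j(B)$, which gives $(*)$ for $j\neq k,k+1$. The tree $T_{k+1}(m)$ has the same nodes as $T_{k+1}(B)$. Only $w$ has $u$ as an input, so there is exactly one additional edge, the leaf $u$. Hence $T_k(m)$ is $T_k(B)$ with one node $u$ inserted. Thus $(*)$ holds for all $j$.
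\end{proof}

\begin{lemma}\label{lem-delete}
Let $u$ be a node of $S$ that has exactly one input and is not the codomain of any face. Then there is an elementary degeneracy out of $S$ collapsing $u$. Every contraction that collapses $u$ factors through it.
\end{lemma}

\begin{proof}
Let $M$ be the set of all other nodes. Every face except $u$ is $M$-live, so $M$ is admissible. Apply Proposition \ref{prop-quotient}.
\end{proof}

\begin{lemma}\label{lem-generate}
For every degeneracy $\sigma:Q\to B$ there is a degeneracy $\tau:P\to Q$ such that $\tau$ and $\sigma\tau$ are composites of elementary degeneracies.
\end{lemma}

\begin{proof}
Call a node of positive dimension \emph{nullary} if it has no inputs. Apply Proposition \ref{prop-insert} to the only corner of a nullary node. This node acquires an input, and no nullary node is created. Repeating, we obtain $\tau:P\to Q$ with no nullary node in $P$.

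It remains to show that a degeneracy $\rho$ that collapses no nullary node is a composite of elementary ones. Suppose $\rho$ is not an identity. All inputs of the first collapsed node survive, so it has exactly one input. Among the collapsed nodes with exactly one input, choose $u$ of maximal dimension $k$.

Suppose $u=\gamma z$, and choose such a $z$ maximal in $T_{k+2}$. Since $u$ is a leaf of $T_{k+1}$, the face $z$ is not a node. So $z=\gamma v$ for a node $v$, which is collapsed. As $v$ is not nullary, $\delta v$ has a lowest node. This has codomain $u$ and lies strictly above $z$, a contradiction.

By Lemma \ref{lem-delete}, $\rho=\rho'\pi$ with $\pi$ elementary. At most one node loses an input under $\pi$, and it has dimension $k+1$. If it is collapsed by $\rho$, it had at least two inputs, by the choice of $u$. So $\rho'$ collapses no nullary node, and we conclude by induction on the number of collapsed nodes.
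\end{proof}

\section{The pullback of an elementary degeneracy}\label{sec-pullback}

Fix an elementary degeneracy $\pi:Q\to B$, collapsing $u:x^-\to x^+$ of dimension $k$ onto $x$. Fix also a contraction $h:R\to B$ with $\dim R=n$. Put
\[ E=R\times_BQ,\qquad E^\partial=\partial R\times_BQ. \]
The $S$-cells of $E$ are the pairs $(f:S\to R,\ g:S\to Q)$ with $hf=\pi g$. A cell lies outside $E^\partial$ iff $f$ is a degeneracy. The nondegenerate cells outside $E^\partial$ are called \emph{interior}.

\begin{proposition}\label{prop-path}
The interior cells can be listed without repetition as
\[ c_0,\ F_1,\ c_1,\ \dots,\ F_N,\ c_N\qquad(N\geq0), \]
with $\dim c_i=n$ and $\dim F_i=n+1$, so that the following hold. Exactly two proper faces of $F_i$ lie outside $E^\partial$, and they are $c_{i-1}$ and $c_i$. The map to $R$ underlying $c_i$ is a composite of elementary degeneracies, possibly empty.
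\end{proposition}

The proof occupies Sections \ref{sec-lift}--\ref{sec-prisms}.

\subsection{Lifting degeneracies}\label{sec-lift}

We first reduce to the case where $h$ is a degeneracy. Factor $h=dh'$, with $d:B'\to B$ the face map of $z=h(m_R)$. Let $d':Q'\to Q$ be the face map of the unique face over $z$ if $z\neq x$, and of $u$ if $z=x$. Then $\pi d'=d\pi'$ for a degeneracy $\pi':Q'\to B'$.

For an interior cell $(f,g)$, the face $g(m_S)$ lies over $z$. So $g=d'g'$ for a unique $g'$ with $\pi'g'=h'f$. Thus $R\times_{B'}Q'\to E$ is bijective on interior cells, and it commutes with taking faces.

The faces collapsed by $\pi'$ are those that $d'$ sends to $u$. They are not codomains, so they are leaves of $T_{k+1}(Q')$. By Lemma \ref{lem-distinct} there is at most one. Hence $\pi'$ is elementary or an identity. In the latter case $(1,h')$ is the only interior cell, and Proposition \ref{prop-path} holds.

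From now on $h$ is a degeneracy. We speak of the \emph{top case} if $\pi$ has the top corner, and of the \emph{inner case} if it has a corner $(w,e)$.

For a degeneracy $p:S\to B$, let $A(p)$ be the set of $k$-faces $y$ of $S$ such that
\begin{itemize}
\item $y$ is collapsed and $\gamma y$ survives;
\item in the inner case, $y$ lies above an input of $\tilde w$ that is erased on $e$, where $\tilde w$ is the surviving node of $S$ with image $w$.
\end{itemize}

\begin{lemma}\label{lem-lift}
The degeneracies $g:S\to Q$ with $\pi g=p$ correspond bijectively to the nodes $v\in A(p)$, by the condition $g(v)=u$.
\end{lemma}

\begin{proof}
Given $g$, there is a unique node $v$ with $g(v)=u$. We have $M(g)=M(p)\cup\{v\}$, so $v$ determines $g$. It is collapsed by $p$, and $\gamma v$ survives. In the inner case, $\tilde w$ has an input $b$ with $g(b)=u$, and $p$ erases $b$ on $e$. The edges of $T_{k+1}(S)$ that $g$ sends to the leaf $u$ form a chain with top $v$. So $v$ lies above $b$, and $v\in A(p)$.

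Conversely, let $v\in A(p)$ be a node and put $M=M(p)\cup\{v\}$. The newly live faces are the edges of $T_{k+1}(S)$ from $v$ down to an input $b$ of $\tilde w$, or down to the root in the top case. The nodes between these edges had no live input, and now have one. So (a) holds. Since $v$ has a live input, (b) holds too. The induced degeneracy $S/M\to B$ collapses only the image of $v$, and has the same corner as $\pi$. By Proposition \ref{prop-insert}, it equals $\pi$.
\end{proof}

\subsection{Interior cells and flags}

A \emph{flag of level $j\geq k$} in $R$ is a sequence of incidences
\[ \varphi=(x_{j-1}\rhd x_{j-2}\rhd\dots\rhd x_{k-1}),\qquad\dim x_i=i. \]
A flag of level $k$ is just a $(k-1)$-face. A \emph{pointed flag} of level $j$ is a flag of level $j$ together with a corner over $x_{j-1}$.

A degeneracy $f:S\to R$ is a \emph{chain} if the faces it collapses are nodes $s_k,\dots,s_j$, with $\dim s_i=i$, of the following form. The node $s_k$ has one input. For $i>k$, the node $s_i$ has two inputs, namely $s_{i-1}$ and a surviving face $\xi_i$. All $\gamma s_i$ then survive, so no $s_i$ is a codomain.

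A chain determines a pointed flag. Put $x_{i-1}=f(s_i)$. For $i>k$, the tree $f(\delta s_i)$ is the corolla of $x_{i-1}$, and the edge on which $s_{i-1}$ is erased is an incidence $x_{i-1}\rhd x_{i-2}$. If $s_j=m_S$, we take the top corner. Otherwise $s_j$ is an input of a surviving node, with image $w'$ say, and is erased on an edge $e'$ of $\delta w'$. We take the corner $(w',e')$.

\begin{lemma}\label{lem-chain}
This is a bijection between chains onto $R$ and pointed flags. Every chain is a composite of elementary degeneracies.
\end{lemma}

\begin{proof}
We use induction on $j-k$, with $k$ variable. For $j=k$ this is Proposition \ref{prop-insert}. For $j>k$, Lemma \ref{lem-delete} factors a chain uniquely as an elementary degeneracy collapsing $s_k$, followed by a chain starting in dimension $k+1$. The corner of the first factor is at the image of $s_{k+1}$, whose domain is a corolla over $x_k$. The possible corners thus correspond to the incidences $x_k\rhd x_{k-1}$. By Proposition \ref{prop-insert}, each occurs exactly once.
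\end{proof}

Put $A=A(h)$.

\begin{lemma}\label{lem-cells}
The interior cells are the following.
\begin{enumerate}
\item In the top case, two cells $\ominus,\oplus$, with $f=1$ and $g(m_R)=x^-,x^+$ respectively.
\item For each node $v\in A$, a cell $[v]$, with $f=1$ and $g(v)=u$.
\item For each chain $f$ with $s_k\in A(hf)$, a cell with $g(s_k)=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
These cells exist by Lemma \ref{lem-lift}, and are nondegenerate by Lemma \ref{lem-free}.

Let $(f,g)$ be interior. If $g$ is not a degeneracy, we are in the top case, and $g$ is $hf$ followed by the face map of $x^-$ or $x^+$. Otherwise $M(g)=M(hf)\cup\{v\}$ with $g(v)=u$. If $M(g)\subseteq M(f)$, then nondegeneracy forces $f=1$, and we are in case 1 or 2.

Otherwise $s_k:=v$ is collapsed by $f$. Any other node $s$ collapsed by $f$ is also collapsed by $g$, so it has at least two inputs. At most one of them survives $f$.

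We check along the list that the faces collapsed by $f$ have the form required of a chain. No face of dimension below $k$ is collapsed: the first collapsed node has no collapsed input, so it is $s_k$, and $\gamma s_k$ survives $hf$. For the same reason $s_k$ is the only collapsed node of dimension $k$, and it has one input.

Suppose that the only collapsed nodes of dimension less than $i$ are $s_k,\dots,s_{i-1}$, and that their codomains survive. Consider the first collapsed node $s$ of dimension $i$. Its only possible collapsed input is $s_{i-1}$. So its inputs are $s_{i-1}$ and one surviving face, and $\gamma s$ survives. A further collapsed node of dimension $i$ would also need $s_{i-1}$ as an input, which is impossible. Likewise, once some dimension above $k$ has no collapsed node, no higher one has any. Thus $f$ is a chain, and $s_k\in A(hf)$ by Lemma \ref{lem-lift}.
\end{proof}

If $n=k-1$, we are in the top case, $A$ is empty, and the only chain is the elementary degeneracy with the top corner. Its cell has domain $\ominus$ and codomain $\oplus$, so Proposition \ref{prop-path} holds. From now on $n\geq k$.

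In the inner case, let $\tilde w$ be the surviving node of $R$ over $w$. Let $e_0,\dots,e_t$ be the edges of $\delta\tilde w$ that merge into $e$, from top to bottom, and let $b_1,\dots,b_t$ be the nodes between them. We call a flag, or pointed flag, \emph{allowed} if $x_{k-1}$ survives $h$ and
\begin{itemize}
\item it has level $j>k$, and $x_k\in A$; or
\item it is a corner $(w',e')$ of level $k$, and either $\gamma w'\in A$ or it is one of the $(\tilde w,e_i)$.
\end{itemize}

\begin{lemma}
A chain $f$ satisfies $s_k\in A(hf)$ iff its pointed flag is allowed.
\end{lemma}

\begin{proof}
The face $\gamma s_k$ survives $hf$ iff $x_{k-1}$ survives $h$. Assume this. Put $y=x_k$ if $j>k$, and $y=\gamma w'$ if $j=k$. Then $\gamma y$ survives $h$, by Lemma \ref{lem-reduce}.1. In the top case all $k$-faces are collapsed by $h$, so both conditions hold.

In the inner case, $y\in A$ iff $y$ lies above some $b_i$. The tree $T_{k+1}(S)$ is $T_{k+1}(R)$ with one more leaf $s_k$. This leaf is attached to $w'$ if $j=k$, and to a new node $s_{k+1}$ on the edge $x_k$ if $j>k$. Consider the inputs of the node of $S$ over $\tilde w$ that $hf$ erases on $e$. They are those that $f$ sends to some $b_i$, together with $s_k$ if the corner of $f$ is one of the $(\tilde w,e_i)$. So $s_k$ lies above one of them iff the pointed flag is allowed.
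\end{proof}

We identify the cells of type 3 with the allowed pointed flags. Those with the top corner have dimension $n+1$. We call them \emph{prisms}; they correspond to the allowed flags of level $n+1$. All other interior cells have dimension $n$.

\subsection{The path of flags}

For $k+1\leq j\leq n+1$ we define a graph $\Gamma_j$. Its arcs are the allowed flags of level $j$. Its vertices are the cells of types 1 and 2 and the allowed pointed flags of level less than $j$.

The ends of an arc $\varphi=(x_{j-1}\rhd\dots\rhd x_{k-1})$ are named after the ends $\varepsilon$ of $x_{j-1}$ in $T_j$. Let $\varphi'$ be $\varphi$ with its first face omitted. The end $\varepsilon$ is attached to the following vertex $V(\varphi,\varepsilon)$.
\begin{enumerate}
\item[(i)] If $\varepsilon$ is attached to a node $w'$, then $V(\varphi,\varepsilon)$ is $\varphi'$, pointed by $(w',\ed(w'\rhd x_{j-1}\rhd x_{j-2}))$.
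\item[(ii)] If $\varepsilon$ is free and $j>k+1$, it is a free end of the pencil of $x_{j-2}$. So it corresponds to an end $\varepsilon'$ of $x_{j-2}$ in $T_{j-1}$. Put $V(\varphi,\varepsilon)=V(\varphi',\varepsilon')$.
\item[(iii)] Let $\varepsilon$ be free and $j=k+1$. If $\varepsilon={\uparrow}$, put $V(\varphi,\varepsilon)=[x_k]$. If $\varepsilon={\downarrow}$, then the root of $T_{k+1}$ is in $A$, so we are in the top case. Put $V(\varphi,\varepsilon)=\oplus$ if $x_k\rhd x_{k-1}$ is an input incidence, and $\ominus$ otherwise.
\end{enumerate}
The next proof shows in particular that the corners produced by (i) for $j=k+1$ are allowed.

\begin{lemma}\label{lem-gamma}
Each $\Gamma_j$ is a finite path that begins and ends with a vertex.
\end{lemma}

\begin{proof}
We start with $\Gamma_{k+1}$. Each $y\in A$ has exactly one surviving input, so it begins exactly two arcs, $y^{\rm in}$ and $y^{\rm out}$. Let $\Gamma(y)$ consist of the arcs beginning with faces above $y$, the cells $[v]$ with $v$ above $y$, and the allowed corners $(w',e')$ with $\gamma w'$ above $y$. We claim that $\Gamma(y)$ is an open path from the lower end of $y^{\rm in}$ to the lower end of $y^{\rm out}$.

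If $y$ is a leaf, the path is $y^{\rm in},[y],y^{\rm out}$. Let $y=\gamma w'$ for a node $w'$. Then $h(\delta w')$ has no nodes. So the surviving edges of $\delta w'$ form a chain $e'_0,\dots,e'_l$ from a leaf to the root, separated by nodes $y_1,\dots,y_l$. The $y_i$ are exactly the inputs of $w'$ that belong to $A$. By Lemma \ref{lem-reduce}.1, every element of $A$ strictly above $y$ lies above one of them. By induction, $\Gamma(y)$ is the path
\[ y^{\rm in},\ (w',e'_0),\ \Gamma(y_1),\ (w',e'_1),\ \dots,\ \Gamma(y_l),\ (w',e'_l),\ y^{\rm out}. \]
This proves the claim. In the top case the root $y$ of $T_{k+1}$ is in $A$, and $\Gamma_{k+1}$ is the path $\oplus,\Gamma(y),\ominus$. In the inner case it is
\[ (\tilde w,e_0),\ \Gamma(b_1),\ (\tilde w,e_1),\ \dots,\ \Gamma(b_t),\ (\tilde w,e_t). \]

Now let $k+1\leq j\leq n$, and let $\varphi$ be an arc of $\Gamma_j$. The arcs of $\Gamma_{j+1}$ extending $\varphi$ correspond to the incidences $x_j\rhd x_{j-1}$. The new vertices with flag $\varphi$ correspond to the corners over $x_{j-1}$. By (i), together they form a copy of the pencil of $x_{j-1}$, which is an open path. By (ii), its two ends are attached where the ends of $\varphi$ were. So $\Gamma_{j+1}$ is a subdivision of $\Gamma_j$.
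\end{proof}

\subsection{The faces of a prism}\label{sec-prisms}

The arcs of $\Gamma_{n+1}$ are the prisms, and its vertices are all the other interior cells. Let $(f,g):S\to E$ be the prism with flag $\varphi=(x_n\rhd\dots\rhd x_{k-1})$. Write $\varphi_i$ for the truncation of $\varphi$ of level $i$. We have $m_S=s_{n+1}$, and the only proper faces of $S$ that $f$ sends to $m_R$ are $\gamma s_{n+1}$ and $\xi_{n+1}$. In view of Lemmas \ref{lem-chain} and \ref{lem-gamma}, the following lemma completes the proof of Proposition \ref{prop-path}.

\begin{lemma}
The faces $\gamma s_{n+1}$ and $\xi_{n+1}$ of the prism are the cells $V(\varphi,\uparrow)$ and $V(\varphi,\downarrow)$ respectively.
\end{lemma}

\begin{proof}
We record the shape of the two-node tree $\delta s_{i+1}$. If $x_i\rhd x_{i-1}$ is an input incidence, $s_i$ is grafted on the corresponding input of $\xi_{i+1}$. If it is the output incidence, $\xi_{i+1}$ is grafted on the surviving input of $s_i$, which is $\xi_i$ when $i>k$. Note also that $g(s_{k+1})=u$, since $g$ collapses $s_{k+1}$ and sends its input $s_k$ to $u$.

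Let $d:S'\to S$ be either of the two faces, and let $c=(fd,gd)$. This is an interior cell.

\medskip\noindent
\emph{Claim. If $k+1\le i\le n+1$ and $\gamma s_i=d(z)$ for a node $z$ of $S'$, then $c=V(\varphi_i,\uparrow)$.}
\medskip

The node $z$ survives $fd$, so $x_{i-1}=fd(z)$ is a node of $R$, and its upper end in $T_i$ is free. If $i=k+1$, then $gd(z)=u$. So $c=[x_k]$, in agreement with (iii).

Let $i>k+1$. Then $s_{i-2}$ is a leaf of $\delta s_i$, hence an input of $\gamma s_i$. So $fd$ is a chain whose last node is an input of $z$, and whose nodes are sent by $d$ to $s_k,\dots,s_{i-2}$. Its flag is therefore $\varphi_{i-2}$. Its corner is $(x_{i-1},e')$, where $e'$ is the edge on which $s_{i-2}$ is erased in $\delta\gamma s_i=\bd\,\delta s_i$.

By Theorem \ref{thm-trees}, this last tree is obtained in one of two ways. If $x_{i-1}\rhd x_{i-2}$ is an input incidence, $\delta s_{i-1}$ is substituted for the corresponding node of $\delta\xi_i$. If it is the output incidence, $\delta\xi_i$ is substituted for the node $\xi_{i-1}$ of $\delta s_{i-1}$. Now $f$ sends $\delta\xi_i$ to $\delta x_{i-1}$. It sends $\delta s_{i-1}$ to the corolla of $x_{i-2}$, erasing $s_{i-2}$ on the edge $x_{i-2}\rhd x_{i-3}$. In both cases
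\[ e'=\ed(x_{i-1}\rhd x_{i-2}\rhd x_{i-3}). \]
This is the value of $V(\varphi_i,\uparrow)$ given by (ii) followed by (i). The Claim is proved.

\medskip
For the face $\gamma s_{n+1}$, apply the Claim with $i=n+1$.

For the face $\xi_{n+1}$, suppose first that $x_i\rhd x_{i-1}$ is an input incidence for some $i$ with $k+1\leq i\leq n$, and take the largest such $i$. Then $\gamma\xi_{l+1}=\xi_l$ for $i<l\leq n$, so $\xi_{i+1}$ is an iterated codomain of $\xi_{n+1}$. Its input $\gamma s_i$ is therefore the image of a node of $S'$. The Claim and (ii) give
\[ c=V(\varphi_i,\uparrow)=V(\varphi_{i+1},\downarrow)=\dots=V(\varphi,\downarrow). \]

If there is no such $i$, then $x_k$ is the root of $T_{k+1}(R)$, and $V(\varphi,\downarrow)=V(\varphi_{k+1},\downarrow)$. Moreover $\xi_{k+1}$ is an iterated codomain of $\xi_{n+1}$. Since $g(\delta s_{k+1})$ is the corolla of $u=g(s_k)$, the face $\xi_{k+1}$ is collapsed by $g$. It goes to $x^+$ if it is below $s_k$ in $\delta s_{k+1}$, and to $x^-$ if it is above. By Lemma \ref{lem-reduce}.1, $\xi_{n+1}$ has the same image. So $c=\oplus$ if $x_k\rhd x_{k-1}$ is an input incidence, and $c=\ominus$ otherwise, in agreement with (iii).
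\end{proof}

\subsection{Degeneracies are aspherical}

\begin{theorem}\label{thm-aspherical}
Every degeneracy is an aspherical morphism of presheaves on $\Ope_\iota$. Every degeneracy between positive opetopes is an aspherical morphism of presheaves on $\pOpe_\iota$.
\end{theorem}

\begin{proof}
We first prove, by induction on $n=\dim R$, that $E=R\times_BQ$ is aspherical for all elementary $Q\to B$ and all $R\to B$.

Let $Y$ be a finite opetopic set of dimension less than $n$. By the inductive hypothesis, the pullback of any elementary degeneracy along any map out of $\kappa_!Y$ is a weak equivalence. Indeed, $Y$ is built by attaching cells, pullback preserves pushouts and monomorphisms, and (T1) applies. In particular $E^\partial\to\partial R$ is a weak equivalence.

Take the list of Proposition \ref{prop-path}, and let $S_0$ be the shape of $c_0$. The map $S_0\to R$ is a composite of elementary degeneracies $S'\to S''$ between $n$-dimensional opetopes. For each of them $\partial S'=\partial S''\times_{S''}S'$, so $\partial S'\to\partial S''$ is a weak equivalence. Hence so is the composite $\partial S_0\to E^\partial\to\partial R$, and therefore so is $\partial S_0\to E^\partial$. By (T1),
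\[ S_0\longrightarrow E^\partial\sqcup_{\partial S_0}S_0 \]
is a weak equivalence, so this pushout is aspherical. We obtain $E$ from it by adjoining the pairs $(F_i,c_i)$ in order. Each step is a pushout along a horn inclusion. By Lemma \ref{lem-horn}, $E$ is aspherical.

Now let $\sigma:Q\to B$ be any degeneracy, and choose $\tau:P\to Q$ as in Lemma \ref{lem-generate}. By (T2), $\tau$ and $\sigma\tau$ are aspherical. For any $R\to B$, the presheaf $R\times_BP$ is aspherical. The map $R\times_BP\to R\times_BQ$ is a pullback of $\tau$, so it is a weak equivalence. Hence $R\times_BQ$ is aspherical.

The positive case follows from Lemma \ref{lem-free}.1 and \ref{lem-free}.4.
\end{proof}

\section{Test categories of opetopes}\label{sec-test}

Let $I=\{-\xrightarrow{a}+\}$ be the one-dimensional opetope. In presheaves on $\Ope_\iota$, $\Ope_\omega$, $\pOpe_\iota$ or $\pOpe_\omega$, the point is terminal and the two vertices of $I$ are disjoint global sections.

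\subsection{$\Ope_\iota$ and $\pOpe_\iota$ are strict test categories}

\begin{theorem}\label{thm-strict}
$\Ope_\iota$ and $\pOpe_\iota$ are strict test categories.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm-aspherical} to the degeneracy $Q\to\pt$. It shows that $R\times Q$ is aspherical for all $R$ and $Q$, so both categories are totally aspherical. Now apply (T3) to $I$.
\end{proof}

By \cite[\S4.2]{Cis}, presheaves on either category carry a model structure, with the monomorphisms as cofibrations, that is Quillen equivalent to simplicial sets. By strictness, its weak equivalences are stable under finite products, so it is cartesian.

Since $I\times X\to X$ is a weak equivalence, two maps joined by an \emph{$I$-homotopy} $I\times X\to Y$ are equal in the homotopy category. We use this in the remaining two proofs.

\subsection{Face maps only}

\begin{theorem}
$\Ope$ and $\pOpe$ are weak test categories, but not test categories.
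\end{theorem}

\begin{proof}
We treat $\Ope$; the proof for $\pOpe$ is the same. The slice over $\pt$ is the terminal category, which is not a weak test category. So $\Ope$ is not a test category.

\emph{The terminal opetopic set $1$ is aspherical.} Let $Z=\kappa_!1$. It has one vertex $*$ and is connected. The product $Z\times Z$ is free by Lemma \ref{lem-free}. So there is a map $\mu:Z\times Z\to Z$ sending nondegenerate cells to nondegenerate cells. The three maps $(1_Z,*)$, $(*,1_Z)$ and $(1_Z,1_Z)$ from $Z$ to $Z\times Z$ also preserve nondegenerate cells. As $1$ is terminal, their composites with $\mu$ are identities.

By Theorem \ref{thm-strict} and (T3), $\mu$ induces a homomorphism $\mu_*:\pi_i(Z)\times\pi_i(Z)\to\pi_i(Z)$ for each $i\geq1$. For any $\alpha\in\pi_i(Z)$,
\[ \alpha=\mu_*(\alpha,\alpha)=\mu_*(\alpha,1)\,\mu_*(1,\alpha)=\alpha^2. \]
So all homotopy groups vanish, and $Z$ is aspherical.

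\emph{The functor $\kappa$ is aspherical.} Let $P$ be an opetope and write $P\times Z=\kappa_!Y$. By (T3) and Lemma \ref{lem-free}.1, $Y$ is aspherical. Pairing a contraction $S\to P$ with the nondegenerate $S$-cell of $Z$ gives a map $\kappa^*P\to Y$, and the first projection is a retraction of it. So $\kappa^*P$ is aspherical.

\emph{Conclusion.} We adapt the argument for injective simplicial maps in \cite[\S1.7]{Mlt}. By unique factorization, $J(Q)=\Ope/Q$ extends to a functor $J:\Ope_\iota\to\Cat$: the functor $J(h)$ sends $d$ to the face map in the factorization of $hd$. Put $J^*C=\Cat(J(-),C)$.

The functor $J(I)\to[1]=\{0<1\}$ sending $-$ to $0$, and $a$ and $+$ to $1$, gives a map $I\to J^*[1]$ preserving the endpoints. If $C$ has a terminal object, there is a functor $[1]\times C\to C$ joining the identity to a constant. Since $J^*$ preserves products, we get an $I$-homotopy from the identity of $J^*C$ to a constant. So $J^*C$ is aspherical, and by (T5) so is $\kappa^*J^*C$. This is the condition in (T4).
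\end{proof}

\subsection{All $\omega$-functors}

We use the following facts about Steiner's adjunction $\lambda\dashv\nu$ between $\omega$-categories and augmented directed complexes. A \emph{strong Steiner complex} $K$ is one with a unital, strongly loop-free basis. For such $K$, the $\omega$-category $\nu K$ is freely generated by the atoms \cite{St}. The Gray tensor product of $\omega$-categories is biclosed, and $\nu K\otimes\nu L\cong\nu(K\otimes L)$ naturally in strong Steiner complexes \cite[Theorem A.15]{AM1}.

\begin{lemma}
For a positive opetope $S$, the complex $\lambda S^*$ is a strong Steiner complex and $S^*\cong\nu\lambda S^*$.
\end{lemma}

\begin{proof}
The basis consists of the faces, and $dr$ is $\gamma r$ minus the sum of the inputs of $r$. By positivity, the proof of Lemma \ref{lem-distinct} shows that the inputs of a face lie strictly above its codomain. So there is no cancellation, and the atom of $r$ consists of the iterated domains and codomains of $r$. In particular, the basis is unital.

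Draw an arrow from each input of $r$ to $r$, and from $r$ to $\gamma r$. We show along the list that there are no cycles. If $\dim v=1$, no arrow leaves $\gamma v$. Otherwise a new cycle arrives at $v$ or $\gamma v$ from one of their inputs, and leaves through $\gamma\gamma v$. The tree $\delta v$ provides an old path of positive length from any such input to $\gamma\gamma v$. This would give an old cycle. So the basis is strongly loop-free.

Finally, the unit $S^*\to\nu\lambda S^*$ sends the faces bijectively to the atoms, so it is invertible.
\end{proof}

For an $\omega$-category $C$, let $N(C)$ be the presheaf on $\pOpe_\iota$ whose $S$-cells are the $\omega$-functors $S^*\to C$. The next lemma is an opetopic analogue of a result of Ara and Maltsiniotis on the Street nerve \cite{AM2}.

\begin{lemma}\label{lem-oplax}
An $\omega$-functor $H:I^*\otimes C\to C'$ induces an $I$-homotopy between the maps $N(C)\to N(C')$ given by its two ends.
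\end{lemma}

\begin{proof}
Let $\rho:S\to I$ be a contraction with $S$ positive. Let $\chi$ be the projection of $\lambda S^*$ onto the span of the faces that $\rho$ sends to $-$. Put $\beta=d\chi-\chi d$ and
\[ \nabla_\rho(r)=[-]\otimes\chi r+[+]\otimes(r-\chi r)+a\otimes\beta r. \]
Since $d\beta=-\beta d$, this is a chain map $\lambda S^*\to\lambda I^*\otimes\lambda S^*$, and it preserves the augmentation. If $\rho(r)=-$, then $\beta r=0$. Otherwise $\rho(\gamma r)\neq-$, and $\beta r$ is the sum of the inputs of $r$ sent to $-$. So $\nabla_\rho$ is positive, and defines an $\omega$-functor $S^*\to I^*\otimes S^*$.

Contractions over $I$ commute with $\chi$, so $\nabla_\rho$ is natural in $(S,\rho)$. For constant $\rho$ it is the inclusion of the corresponding end. The homotopy sends $(\rho,\phi:S^*\to C)$ to $H\circ(I^*\otimes\phi)\circ\nabla_\rho$.
\end{proof}

\begin{theorem}
$\Ope_\omega$ and $\pOpe_\omega$ are strict test categories.
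\end{theorem}

\begin{proof}
Let $Q$ be any opetope. We show that $N(Q^*)$ is aspherical. Each step in the list of nodes of $Q$ is a pushout $C\to C'$ of the domain inclusion of globes $D_{j-1}\to D_j$. Let $v:s\to t$ be the top cell of $D_j$, and let $\varrho:D_j\to D_{j-1}$ be the retraction collapsing $v$.

The chain homotopy sending $t$ to $v$, and every other basis element to $0$, defines $I^*\otimes D_j\to D_j$. Its ends are $\varrho$ and the identity, and on $I^*\otimes D_{j-1}$ it is the projection. Since $I^*\otimes-$ preserves pushouts, it glues with the projection $I^*\otimes C\to C$ to give $I^*\otimes C'\to C'$. The ends of this map are a retraction onto $C$ and the identity. By Lemma \ref{lem-oplax}, $N(C)\to N(C')$ is a weak equivalence. Hence $N(Q^*)$ is aspherical.

Let $\cB$ be $\Ope_\omega$ or $\pOpe_\omega$. We have just shown that the inclusion $U:\pOpe_\iota\to\cB$ is aspherical. For objects $Q,Q'$ of $\cB$, the presheaf $U^*(Q\times Q')=N(Q^*)\times N(Q'^*)$ is aspherical, by Theorem \ref{thm-strict} and (T3). By (T5), so is $Q\times Q'$. Thus $\cB$ is totally aspherical, and (T3) applies to $I$.
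\end{proof}

\end{document}
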